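\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\allowdisplaybreaks

\begin{document}

\title{The Capacity of Private Information Retrieval from Heterogeneous Coded Caching Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study private information retrieval (PIR) of one of $K$ messages from $N$ non-colluding databases of sizes $\bm m=(m_1,\dots,m_N)$, when the placement may be coded. For uncoded placement, Banawan, Arasli, Wei and Ulukus showed that the optimal download cost is the value of a linear program and depends only on $m_s=\sum_n m_n$. We find the optimal cost over all linear placements that encode the messages separately, for every $N$, $K$ and $\bm m$. It is the value of a larger linear program, indexed by balanced arrangements of $N$ subspaces. If $\max_n m_n\le 1-1/m_s$, this value is $1+1/m_s+\dots+1/m_s^{K-1}$, and no nonlinear separate placement does better. We then allow arbitrary placements and let $K$ grow. Every scheme has cost at least $m_s/(m_s-1)-o(1)$, so the asymptotic capacity in the same region is $1-1/m_s$. We obtain the asymptotic capacity for every $\bm m$ if the placement is linear or if $N=3$. For nonlinear placements with $N\ge4$, part of the range remains open.
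\end{abstract}

\section{Introduction}
Private information retrieval (PIR) \cite{Chor} asks how a user can download one of $K$ messages from $N$ databases without telling any single database which one is wanted. If every database holds every message, the least download per desired bit is $f_K(N)$, as shown by Sun and Jafar \cite{SJ}. Here
\begin{align}
f_K(t)=1+\frac1t+\dots+\frac1{t^{K-1}},\qquad f_\infty(t)=\frac{t}{t-1},\qquad t\ge1.
\end{align}

Full replication is expensive, and databases need not have equal sizes. Let database $n$ have room for a fraction $m_n$ of the library, and put $m_s=\sum_n m_n$. For uncoded placement, the homogeneous problem is solved in \cite{AKT}. Banawan, Arasli, Wei and Ulukus \cite{BAWU} solve the heterogeneous one. Their optimal cost is the value of a linear program, and equals the piecewise linear interpolation of $f_K$ between the integers, evaluated at $m_s$. Optimal placements with few sub-messages are given in \cite{WCJ}.

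Coding lowers this cost. Reference \cite{BU} shows that the optimal cost for an $(N,k)$ MDS code is $f_K(N/k)$, and \cite{KLRG} attains the same value for other scalar linear codes. Reference \cite{BAU} combines MDS codes with partial replication. It attains $f_K(m_s)$ in a homogeneous system at the finitely many points $m_s=i/j$, $1\le j\le i\le N$, and asks whether the whole curve can be attained. Related mixtures are used for heterogeneous databases in \cite{VU}.

Much less is known about converses for general placements. Reference \cite{CHY} treats a class of linear schemes. For fixed $K$, mixing the messages can beat $f_K(m_s)$ \cite{ST,XSLF}, and nonlinear codes can beat linear ones \cite{SJmulti,TSC}. For unrestricted placement, \cite{Tian} gives bounds aimed at the two ends of the tradeoff, and \cite{GZT} gives further bounds and a regime-wise approximation within a factor of two.

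In this paper, we remove the uncoded assumption from \cite{BAWU}. We first find the optimal cost over all linear placements that encode the messages separately, for all $N$, $K$ and $\bm m$. The building blocks are \emph{balanced} vector codes, which include repetition and MDS codes. They attain $f_K(m_s)$ on an explicit region of heterogeneous sizes, and we show that this is optimal even among nonlinear separate placements. We also find exactly which points of the curve of \cite{BAU} are attained by linear separate placements.

We then drop all assumptions on the placement. We prove that the gain from mixing messages vanishes as $K\to\infty$, in the sense that the cost is at least $f_\infty(m_s)-o(1)$. This gives the asymptotic capacity on the same region. Further bounds give it for all $\bm m$ when the placement is linear or $N=3$, and within one percent for every homogeneous system with $N\ge4$.

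Several of our tools come from elsewhere. Balance is semistability for a star-shaped quiver \cite{King,Reineke}, and we use results on non-commutative rank \cite{IQS} and sums of projections \cite{KRS}. The converses use the information form of hypercontractivity \cite{Nair}, the discrete Brascamp--Lieb inequality \cite{Christ,LN}, copies of random variables \cite{ZY,MMRV}, and conditioning on random samples to reduce correlation \cite{RT}. Sun \cite{Sun26} recently used balanced subspace configurations and the Brascamp--Lieb inequality for distributed linear computation, a problem without privacy, and found a similar pattern of linear pieces around a smooth curve.

\section{System Model}
The library $W=(W_1,\dots,W_K)$ consists of independent uniform messages of $L$ bits each. We measure all entropies in units of $L$, so $H(W_k)=1$. Throughout, $N\ge2$, $0\le m_n\le1$ and $m_s\ge1$. Database $n$ stores a function $Z_n$ of $W$ with
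\begin{align}
H(Z_n)\le (m_n+\epsilon)K .
\end{align}

To retrieve $W_\theta$, the user draws queries $Q^{[\theta]}=(Q_1^{[\theta]},\dots,Q_N^{[\theta]})$ from finite sets, independently of $W$. The answer $A_n^{[\theta]}$ is a fixed function of $(Q_n^{[\theta]},Z_n)$. Privacy requires that the law of $Q_n^{[\theta]}$ not depend on $\theta$. Reliability requires
\begin{align}\label{rel}
H(W_\theta|Q^{[\theta]},A^{[\theta]})\le\epsilon,
\end{align}
where $A^{[\theta]}$ is the tuple of all answers. The normalized download cost is $D=\sum_n H(A_n^{[\theta]}|Q_n^{[\theta]})$. The optimal cost $D_K(\bm m)$ is the limit, as $\epsilon\downarrow0$, of the infimum of $D$ over all $L$ and all schemes. The capacity is its reciprocal. Our schemes make no errors and we count every symbol they send, so the results also hold for the cost $\sum_nH(A_n^{[\theta]})$ used in \cite{BAWU}.

A placement is \emph{separate} if $Z_n=(Z_{n,1},\dots,Z_{n,K})$, where $Z_{n,k}$ is a function of $W_k$. Different messages may use different functions. It is \emph{linear} if the messages are vectors over a finite field and each $Z_n$ is linear in $W$. Uncoded placements have both properties. The optimal costs under these restrictions are denoted $D_K^{\rm sep}$, $D_K^{\rm lin}$ and $D_K^{\rm lin,sep}$. The retrieval scheme is never restricted.

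In the proofs, queries are independent of $W$ and of the auxiliary variables $V_i$ introduced below. All queries are included in the conditioning of every entropy, without being displayed.

\section{Main Results}
A \emph{code} is a vector space $\cU\ne0$ of linear forms in the data, together with subspaces $\cU_1,\dots,\cU_N$. Database $n$ stores the values of the forms in $\cU_n$. The code has \emph{dimension vector} $\bm d=(d_0;d_1,\dots,d_N)$, where $d_0=\dim\cU$ and $d_n=\dim\cU_n$. Its \emph{profile} is $\bm b=(d_1,\dots,d_N)/d_0$, and its \emph{redundancy} is $|\bm b|=\sum_nb_n$. A code over an algebraically closed field is \emph{balanced} if
\begin{align}\label{bal}
\rho(\cX):=\sum_{n=1}^N\dim(\cU_n\cap\cX)\le|\bm b|\dim\cX\qquad\text{for all subspaces }\cX\subseteq\cU .
\end{align}
We call $\bm d$ and $\bm b$ balanced if such a code exists. This property does not depend on the field (Section~\ref{prelim}). Let $\cB\subseteq[0,1]^N$ be the closure of the set of balanced profiles with $|\bm b|\ge1$.

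Theorem~\ref{T1} gives the optimal cost as a linear program. It is proved in Section~\ref{general}.

\begin{theorem}\label{T1}
For all $N$, $K$ and $\bm m$, we have $D_K^{\rm lin,sep}(\bm m)=\Phi_K(\bm m)$, where
\begin{align}\label{LP}
\Phi_K(\bm m)=\min_{\alpha_{\bm b}\ge0}\quad&\sum_{\bm b\in\cB}\alpha_{\bm b}\,f_K(|\bm b|)\notag\\
\text{s.t.}\quad&\sum_{\bm b\in\cB}\alpha_{\bm b}=1,\qquad\sum_{\bm b\in\cB}\alpha_{\bm b}\,b_n\le m_n,\quad n\in[N],
\end{align}
and only finitely many $\alpha_{\bm b}$ are nonzero.
\end{theorem}

We define $\Phi_\infty$ by the same program, with $f_\infty(1)=\infty$. By Carath\'eodory's theorem, $N+2$ nonzero variables suffice. Compactness of $\cB$ then shows that the minimum is attained, that $\Phi_K(\bm m+\delta\bm 1)\to\Phi_K(\bm m)$ as $\delta\downarrow0$, and that $\Phi_K\uparrow\Phi_\infty$.

\begin{remark}
Keeping only the profiles $\bm b\in\{0,1\}^N$ in \eqref{LP} gives the linear program of \cite{BAWU}. Although $\cB$ can be infinite, for rational $\bm m$ the program is solved by a finite recursion on integer vectors; see Lemma~\ref{Lsolve}.
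\end{remark}

Theorem~\ref{T2} gives closed forms. Put $\Sigma_2=\{1,2\}$ and $\Sigma_3=\{1,\frac32,2,3\}$. For $N\ge4$, let $\Lambda_N$ be the union of the orbits of $0$ and $1$ under $x\mapsto1+\frac1{N-1-x}$, and put
\begin{align}
t_\pm=\frac{N\pm\sqrt{N^2-4N}}2,\qquad\Sigma_N=\big(\Lambda_N\cup[t_-,t_+]\cup(N-\Lambda_N)\big)\setminus\{0\}.
\end{align}
Write $\bar{\bm m}$ for the homogeneous vector with entries $m_s/N$.

\begin{theorem}\label{T2}
For every $K$, the following hold.
\begin{enumerate}
\item[(a)] $D_K^{\rm sep}(\bm m)\ge f_K(m_s)$ for all $\bm m$.
\item[(b)] If $\max_nm_n\le1-1/m_s$, or if $m_s$ is an integer, then
\begin{align}
D_K^{\rm sep}(\bm m)=\Phi_K(\bm m)=1+\frac1{m_s}+\dots+\frac1{m_s^{K-1}} .
\end{align}
\item[(c)] $\Phi_K(\bm m)\ge\Phi_K(\bar{\bm m})$, and $\Phi_K(\bar{\bm m})$ is the lower convex envelope of the points $(t,f_K(t))$, $t\in\Sigma_N$, evaluated at $m_s$.
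\end{enumerate}
\end{theorem}

\begin{remark}
For $K\ge2$ and non-integer $m_s$, the cost in (b) is strictly below the uncoded optimum. By (c), linear separate placements attain the curve of \cite{BAU} exactly when $m_s\in\Sigma_N$. This includes the whole interval $[t_-,t_+]$, which for large $N$ is about $[1+\frac1N,\,N-1-\frac1N]$.
\end{remark}

\begin{remark}
Heterogeneity causes no loss in the region of (b). Unlike in the uncoded case, it can cause a loss elsewhere: $\Phi_2(1,\frac14,\frac14)=\frac74$, whereas $\Phi_2(\frac12,\frac12,\frac12)=\frac53$. See Section~\ref{equiv}.
\end{remark}

The next two theorems allow the placement to mix messages. They are proved in Section~\ref{joint}.

\begin{theorem}\label{T3}
Let $R$ be the largest integer with $R^R\le K$. For all $N$, $\bm m$ and integers $J\ge1$,
\begin{align}\label{finite}
D_K(\bm m)\ge\frac{f_J(m_s)-J/R}{1+3J/R},\qquad D_K^{\rm lin}(\bm m)\ge\frac{\Phi_J(\bm m)-J/R}{1+3J/R}.
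\end{align}
Consequently, $D_K^{\rm lin}(\bm m)\to\Phi_\infty(\bm m)$ as $K\to\infty$, for every $\bm m$. With no restriction on the placement,
\begin{align}
\lim_{K\to\infty}D_K(\bm m)=\frac{m_s}{m_s-1}
\end{align}
under either condition of Theorem~\ref{T2}(b), and also for homogeneous $\bm m$ with $m_s\in\Sigma_N$.
\end{theorem}

\begin{theorem}\label{T4}
Let $N\ge3$. If $m_s-\max_nm_n<1$, then $D_K(\bm m)\to\infty$. For all $\bm m$,
\begin{align}\label{edges}
\liminf_{K\to\infty}D_K(\bm m)\ge\max\Big\{(N-1)\big(N-(N-2)m_s\big),\ \frac N{N-1}+\frac{N-m_s}{(N-1)(N-2)}\Big\}.
\end{align}
Consequently, the following hold.
\begin{enumerate}
\item[(a)] For $N=3$, $D_K(\bm m)\to\Phi_\infty(\bm m)$ for every $\bm m$. The limit is $\max\{6-2m_s,\,3-m_s/2\}$ if $m_i+m_j\ge1$ for all $i\ne j$, and is infinite otherwise.
\item[(b)] For $N\ge4$ and homogeneous $\bm m$, $D_K(\bm m)\to\Phi_\infty(\bm m)$ whenever $m_s$ lies outside $(\frac{N-1}{N-2},t_-)\cup(t_+,N-1)$. Inside these intervals, every limit point of $D_K(\bm m)$ lies between $\frac{120}{121}\Phi_\infty(\bm m)$ and $\Phi_\infty(\bm m)$.
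\end{enumerate}
\end{theorem}

\begin{remark}
The natural complete statement is that $D_K(\bm m)\to\Phi_\infty(\bm m)$ for all $N$ and $\bm m$. We do not prove it. By the theorems above, a counterexample would need nonlinear placements, $N\ge4$, and $\Phi_\infty(\bm m)>f_\infty(m_s)$. The divergence statement and the second bound in \eqref{edges} can also be derived from the inequalities in \cite{Tian}; we include short proofs.
\end{remark}

\section{Representative Example: $N=4$}
Take $K=2$ and $m_n=2/3$, so $m_s=8/3$. The uncoded optimum is $25/18$, and the scheme of \cite{BAU} does not improve on it. We show that $11/8$ is achievable. This is optimal among separate placements by Theorem~\ref{T2}(a).

Split each message into binary stripes $(x,y,z)$. The four databases store
\begin{align}
(y,z),\qquad(x,z),\qquad(x,y),\qquad(x+y,\,y+z).
\end{align}
This code is balanced. A line lies in at most two of the four planes $\cU_n$, and a plane $\cX$ has $\rho(\cX)\le5\le16/3$.

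Given a block of eight stripes $s_1,\dots,s_8$, ask each database for its two bits of three combinations:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Database 1&Database 2&Database 3&Database 4\\ \hline
$s_1,\ s_2,\ s_3$&$s_4,\ s_5,\ s_6$&$s_7,\ s_8,\ s_1+s_4$&$s_5+s_7,\ s_2+s_8,\ s_3+s_6$\\ \hline
\end{tabular}
\end{center}
These $24$ bits determine the block. Indeed, suppose that they all vanish. The first three databases force every coordinate to vanish except possibly $x_2,x_3,y_5,y_6,z_7,z_8$. The three combinations at database 4 then force $y_5=z_7=0$, $x_2=z_8=0$ and $x_3=y_6=0$.

Let each message have $64$ stripes, which the user privately precodes by a random invertible matrix. The user forms eight blocks from the desired message and three from the other one. Each database returns its $9$ combinations of the undesired blocks, so these blocks become known. Each database also has $15$ further independent combinations of them. It returns these added to $15$ of its $24$ desired combinations, and returns the other $9$ desired combinations alone. Whichever message is wanted, a database sees $9$ combinations of each message and $15$ sums. The cost is $4\cdot33\cdot2/192=11/8$.

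\section{Optimal Download Cost for the General Problem}\label{general}
We now prove Theorem~\ref{T1} and Theorem~\ref{T2}(a).

\subsection{Balanced Codes}\label{prelim}
The function $\rho$ in \eqref{bal} is supermodular. Every code therefore has a Harder--Narasimhan filtration $0=\cX_0\subset\dots\subset\cX_r=\cU$, defined as follows. Given $\cX_{i-1}$, let
\begin{align}\label{HN}
\lambda_i=\max_{\cY\supsetneq\cX_{i-1}}\frac{\rho(\cY)-\rho(\cX_{i-1})}{\dim\cY-\dim\cX_{i-1}},
\end{align}
and let $\cX_i$ be the largest maximizer. The $i$th \emph{layer} is the code formed by $\cX_i/\cX_{i-1}$ and the images of the spaces $\cU_n\cap\cX_i$. It is balanced with redundancy $\lambda_i$. We have $\lambda_1>\dots>\lambda_r$, and the dimension vectors of the layers add up to $\bm d$. If the $\cU_n$ span $\cU$, then $\lambda_r\ge1$.

For a code over a finite field, we form the filtration over the algebraic closure. It is unique, hence invariant under the Frobenius map, hence defined over the original field.

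Put $\chi(\bm d,\bm e)=\sum_{n=0}^Nd_ne_n-e_0\sum_{n=1}^Nd_n$. Call $\bm d=\bm d^1+\dots+\bm d^r$ a \emph{canonical splitting} if the $\bm d^i$ are balanced, their redundancies strictly decrease, and $\chi(\bm d^i,\bm d^j)=0$ for $i<j$. We use the following case of Reineke's results \cite[Proposition~3.4 and Corollary~3.5]{Reineke}.
\begin{quote}
Over an algebraically closed field, every $\bm d$ with $d_0>0$ and $0\le d_n\le d_0$ has exactly one canonical splitting. It lists the layers of the codes in a dense open set. The vector $\bm d$ is balanced if and only if $r=1$.
\end{quote}
This is a recursive test on integer vectors, so balance of $\bm d$ does not depend on the field.

\subsection{General Achievability Proof}
The first lemma supplies the analogue of the table in the example.

\begin{lemma}\label{Linfo}
Let a code over an algebraically closed field $\F$ be balanced with redundancy $t\ge1$. There are integers $M,u$ with $M/u=t$, and $u$-dimensional subspaces $\cH_n\subseteq\F^M$, such that
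\begin{align}
\cU\otimes\F^M=\bigoplus_{n=1}^N\cU_n\otimes\cH_n .
\end{align}
\end{lemma}
\begin{proof}
We use the non-commutative rank theorem \cite{IQS}. It states that if a space $\mathcal A$ of square matrices satisfies $\dim\mathcal A(\cY)\ge\dim\cY$ for all subspaces $\cY$, then $\mathcal A\otimes\F^{e\times e}$ contains an invertible matrix for some $e$.

Put $s=\sum_{n\ge1}d_n=td_0$, and let $\iota_n:\cU_n\to\cU$ be the inclusion. Let $\mathcal A$ consist of the maps
\begin{align}
\sum_n\iota_n\otimes\varphi_n:\ \bigoplus_n\cU_n\otimes\F^{d_0}\to\cU\otimes\F^s,\qquad\varphi_n\in\F^{s\times d_0}.
\end{align}
Both sides have dimension $sd_0$. Given $\cY$, let $\cY_n\subseteq\cU_n$ be minimal such that $\cY\subseteq\bigoplus_n\cY_n\otimes\F^{d_0}$, and put $\cX=\sum_n\cY_n$. Then $\mathcal A(\cY)=\cX\otimes\F^s$, and \eqref{bal} gives $\dim\cY\le d_0\rho(\cX)\le s\dim\cX$.

Hence there is an isomorphism of the same form with $\varphi_n\in\F^{se\times d_0e}$. Take $M=se$, $u=d_0e$, and let $\cH_n$ be the image of $\varphi_n$. If $\cU_n=0$, any $\cH_n$ of dimension $u$ will do.
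\end{proof}

\begin{lemma}\label{Lach}
Every balanced profile $\bm b$ with $t=|\bm b|\ge1$ admits a linear separate scheme with storage $\bm b$ and cost $f_K(t)$.
\end{lemma}
\begin{proof}
We follow the pattern of \cite{SJ,BU,KLRG}, with Lemma~\ref{Linfo} in place of information sets. Choose the code and the $\cH_n$ in characteristic two. They are defined over some finite field $\F$.

A \emph{stripe} is a vector in $\cU^*$. Its \emph{share} at database $n$ is its restriction to $\cU_n$, which has $d_n$ symbols. Each message has $M^K$ stripes, and each database stores its share of every stripe. It can then compute its share of any linear combination of stripes.

A \emph{block} is an $M$-tuple of stripes. For each $n$, fix a basis of $\F^M$ whose first $u$ vectors span $\cH_n$. This basis gives $u$ \emph{leading} and $M-u$ \emph{trailing} combinations of a block. By Lemma~\ref{Linfo}, the shares of the leading combinations, taken over all databases, determine the block.

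Put $\nu_j=u^{K-j}(M-u)^{j-1}$. The user precodes the stripes of each message by an independent, uniformly random invertible matrix, and groups those of $W_\theta$ into $M^{K-1}$ desired blocks. For each nonempty $\cS\subseteq[K]\setminus\{\theta\}$, the user forms $\nu_{|\cS|}$ interference blocks. Each entry of such a block is a sum of one unused stripe from each message in $\cS$. This uses $M\sum_j\binom{K-2}{j-1}\nu_j=uM^{K-1}\le M^K$ stripes of each undesired message.

From database $n$, the user requests its shares of:
\begin{enumerate}
\item for each $\cS$, the $u\nu_{|\cS|}$ leading combinations of its interference blocks;
\item for each $\cS$, the $(M-u)\nu_{|\cS|}=u\nu_{|\cS|+1}$ trailing combinations of these blocks, each added to a new leading combination of a desired block;
\item the remaining leading combinations of the desired blocks.
\end{enumerate}
The last group has $u\nu_1$ members, because $\sum_{j=0}^{K-1}\binom{K-1}j\nu_{j+1}=M^{K-1}$.

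The first group reveals all interference blocks. After cancelling them, the user has the shares of all leading combinations of the desired blocks, and recovers $W_\theta$.

For every nonempty $\cS\subseteq[K]$, database $n$ is asked for exactly $u\nu_{|\cS|}$ sums involving the messages in $\cS$. We list the requests in a fixed order of the sets $\cS$. For each message, the $uM^{K-1}$ coefficient vectors in this list are linearly independent. After precoding they are uniform over all such tuples, independently across messages. The query law therefore does not depend on $\theta$.

Finally, $u\sum_{n\ge1}d_n=Md_0$, so the cost is
\begin{align}
\frac{Md_0}{d_0M^K}\sum_{j=1}^K\binom Kj\nu_j=\frac1{M^{K-1}}\sum_{j=0}^{K-1}u^jM^{K-1-j}=f_K(t).
\end{align}
\end{proof}

Approximate an optimal point of \eqref{LP} by rational weights and balanced profiles. Split each message in these proportions and apply Lemma~\ref{Lach} to each part, over a common finite field. This proves $D_K^{\rm lin,sep}\le\Phi_K$.

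\subsection{General Converse Proof}
We construct an entropic analogue of the filtration \eqref{HN}. All auxiliary variables take finitely many values. Call a random variable $V$ \emph{$\lambda$-saturated} if every $V'$, jointly distributed with $(W,V)$ in any way, satisfies
\begin{align}\label{sat}
\sum_nI(Z_n;V'|V)\le\lambda I(W;V'|V).
\end{align}
This is a conditional form of hypercontractivity \cite{Nair}. The next lemma records its standard data processing and tensorization properties.

\begin{lemma}\label{Lsat}
(i) Let $V$ be $\lambda$-saturated, and let $B=(B_1,\dots,B_N)$ with $B_n$ a function of $Z_n$. Then $\sum_nI(B_n;V'|V)\le\lambda I(B;V'|V)$ for every $V'$.

(ii) Let the placement be separate and the pairs $(W_k,V^k)$ independent. If each $V^k$ is $\lambda$-saturated for $(W_k,Z_{1,k},\dots,Z_{N,k})$, then $V=(V^1,\dots,V^K)$ is $\lambda$-saturated.
\end{lemma}
\begin{proof}
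(i) Draw $V''$ from the conditional law of $V'$ given $(V,B)$, independently of $W$ given $(V,B)$. Then $I(B_n;V'|V)=I(B_n;V''|V)\le I(Z_n;V''|V)$ and $I(W;V''|V)=I(B;V'|V)$. Apply \eqref{sat} to $V''$.

(ii) Put $E_k=(V',W_{1:k-1},(V^j)_{j\ne k})$. The chain rule and independence give
\begin{align}
I(Z_n;V'|V)\le\sum_kI(Z_{n,k};E_k|V^k),\qquad I(W;V'|V)=\sum_kI(W_k;E_k|V^k).
\end{align}
Sum the first relation over $n$, and use saturation for each $k$.
\end{proof}

A \emph{layering} consists of numbers $\lambda_1\ge\dots\ge\lambda_r\ge1$ and variables $V_0,\dots,V_r$ with the following properties: $V_0$ is constant, $V_i$ determines $V_{i-1}$, $V_r$ determines $W$, and $V_{i-1}$ is $\lambda_i$-saturated. Its weights $w_i=I(W;V_i|V_{i-1})/K$ sum to one.

\begin{lemma}\label{Llayer}
Consider any scheme.
\begin{enumerate}
\item[(a)] For every $\delta>0$, there is a layering with $\sum_iw_i\lambda_i\le m_s+(N+1)\epsilon+\delta$.
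\item[(b)] Let the placement is linear. After adding at most $\epsilon K$ to the contents of database~1, there is a layering with $\sum_iw_if_J(\lambda_i)\ge\Phi_J(\bm m+2\epsilon\bm1)$ for all $J$.
\item[(c)] If the placement is also separate, then in (a) and (b) we can take $V_i=(V_i^1,\dots,V_i^K)$, where the tuples $(W_k,V_0^k,\dots,V_r^k)$ are independent over $k$. Moreover, $(V_{i-1},W_\cS)$ is $\lambda_i$-saturated for every $\cS\subseteq[K]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{rel}, $H(W_k|Z_{1:N})\le\epsilon$ for each $k$.

(a) Decrease $\delta$ so that $r=1+(N-1)/\delta$ is an integer, and put $\lambda_i=N-(i-1)\delta$. A constant is $N$-saturated. For $1\le i<r$, let $V_i=(V_{i-1},V')$, where $V'$ maximizes
\begin{align}
\sum_nI(Z_n;V'|V_{i-1})-\lambda_{i+1}I(W;V'|V_{i-1}).
\end{align}
A finite maximizer exists by Carath\'eodory's theorem, applied for each value of $V_{i-1}$. No further extension can increase the objective, so $V_i$ is $\lambda_{i+1}$-saturated. The maximum is nonnegative, so
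\begin{align}
\sum_nI(Z_n;V_i|V_{i-1})\ge(\lambda_i-\delta)Kw_i .
\end{align}
Finally, take $V_r=(V_{r-1},W)$. Then $\sum_nH(Z_n|V_{r-1})\ge Kw_r-\epsilon K$, and $\lambda_r=1$. Summing over $i$ gives $\sum_nH(Z_n)\ge K(\sum_iw_i\lambda_i-\delta-\epsilon)$, as required.

(b) Regard the placement as linear over the prime field. Let $\cU$ be the space of all linear forms in $W$, and $\cU_n$ the forms known to database $n$. Enlarge $\cU_1$ so that the $\cU_n$ span $\cU$. This adds $H(W|Z_{1:N})\le\epsilon K$. Take the filtration \eqref{HN}, and let $V_i$ be the values of the forms in $\cX_i$. The layer profiles $\bm b^i$ lie in $\cB$ and satisfy $|\bm b^i|=\lambda_i$ and $\sum_iw_ib_n^i=H(Z_n)/K$. This gives the stated inequality.

It remains to check saturation. This is the discrete Brascamp--Lieb inequality \cite{Christ}; we recall a doubling proof in the manner of \cite{LN}. Given $V_{i-1}$, the library is uniform on a coset of $\cX_{i-1}^\perp$. For a random vector $X$ in $\cX_{i-1}^\perp$, put
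\begin{align}
F(X)=\lambda_iH(X)-\sum_nH(Z_n(X)).
\end{align}
Since $F$ is translation invariant, it suffices to show that the uniform law maximizes $F$.

Among the maximizers, take $X$ of largest entropy, and let $X'$ be an independent copy. Write $F(X|X+X')$ for the average of $F$ over the conditional laws. Since $X+X'$ determines $Z_n(X)+Z_n(X')$,
\begin{align}
F(X+X')+F(X|X+X')\ge2F(X).
\end{align}
Thus $X+X'$ is a maximizer, and so $H(X+X')=H(X)$. Hence $X+X'$ is independent of $X'$, which forces $X$ to be uniform on a coset of some $\cY^\perp$ with $\cY\supseteq\cX_{i-1}$. For such a law, $F$ is a positive multiple of $\rho(\cY)-\lambda_i\dim\cY$ plus a constant. By \eqref{HN}, this is largest at $\cY=\cX_{i-1}$.

(c) Carry out the construction for each message independently. In (a), use the same numbers $\lambda_i$ for all messages. In (b), merge the $K$ lists of redundancies into one decreasing list, repeating subspaces where necessary. Saturation at $\lambda$ implies saturation at larger values, and a variable that determines $W_k$ is trivially saturated for message $k$. Lemma~\ref{Lsat}(ii) now gives the claim.
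\end{proof}

We need one piece of notation. For $0\le\psi_1\le\dots\le\psi_r$ and a sequence $x(0),\dots,x(r)$ with $x(r)=0$, put $\Delta_ix=x(i-1)-x(i)$ and
\begin{align}\label{abel}
[\psi,x]=\sum_{i=1}^r\psi_i\Delta_ix=\sum_{i=1}^r(\psi_i-\psi_{i-1})\,x(i-1),\qquad\psi_0=0.
\end{align}
The second form shows that if $x\ge x'-\eta$ pointwise, with $\eta\ge0$, then $[\psi,x]\ge[\psi,x']-\eta\psi_r$.

Now let the placement be separate, and take a layering as in Lemma~\ref{Llayer}(c). Define
\begin{align}
h_j(i)=\sum_nH(A_n^{[\theta]}|V_i,W_{1:j}),\quad g_j(i)=H(A^{[j]}|V_i,W_{1:j}),\quad y_j(i)=H(W_j|V_i^j).
\end{align}
By privacy, $h_j$ does not depend on $\theta$. Taking $\theta=j$ and using \eqref{rel},
\begin{align}
h_{j-1}(i)\ge H(A^{[j]}|V_i,W_{1:j-1})\ge y_j(i)+g_j(i)-\epsilon .
\end{align}
Lemma~\ref{Lsat}(i), applied for each value of the queries, gives $\Delta_ih_j\le\lambda_i\Delta_ig_j$. The sequence $\lambda^{1-j}=(\lambda_i^{1-j})_i$ is nondecreasing and at most one. Therefore
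\begin{align}
[\lambda^{1-j},h_{j-1}]\ge[\lambda^{1-j},y_j]+[\lambda^{1-j},g_j]-\epsilon\ge[\lambda^{1-j},y_j]+[\lambda^{-j},h_j]-\epsilon .
\end{align}
Since $D=[1,h_0]$, iterating gives $D\ge\sum_{j=1}^K\sum_i\lambda_i^{1-j}\Delta_iy_j-K\epsilon$. Average this bound over the $K$ cyclic orderings of the messages. As $\frac1K\sum_j\Delta_iy_j=w_i$, we obtain
\begin{align}\label{sepconv}
D\ge\sum_iw_if_K(\lambda_i)-K\epsilon .
\end{align}

For linear placements, Lemma~\ref{Llayer}(b) and $\epsilon\to0$ complete the proof of Theorem~\ref{T1}. For general separate placements, $f_K$ is convex and nonincreasing. Jensen's inequality and Lemma~\ref{Llayer}(a) then prove Theorem~\ref{T2}(a).

\section{Equivalence to the Homogeneous Problem}\label{equiv}
We prove Theorem~\ref{T2}(b) and (c). The computations of $\Phi_K$ for that theorem also apply to $K=\infty$.

\begin{lemma}\label{Lregion}
If $\max_nm_n\le1-1/m_s$, then $\bm m\in\cB$.
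\end{lemma}
\begin{proof}
Put $c=1-1/m_s$. First let $\bm m$ be rational, and let $\bm d=d_0(1;\bm m)$ be integral. Suppose that $\bm d$ is not balanced. The first term $\bm e$ of its canonical splitting has redundancy above $m_s$, and $\chi(\bm e,\bm d-\bm e)=0$. Put
\begin{align}
\tau=\frac{e_0}{d_0}\in(0,1),\qquad x_n=\frac{e_n}{e_0},\qquad y_n=\frac{d_n-e_n}{d_0-e_0}.
\end{align}
Then $m_n=\tau x_n+(1-\tau)y_n$ and $\sum_nx_n>m_s>\sum_ny_n$. The vanishing of $\chi$ reads $\sum_nx_n(1-y_n)=1$. On the other hand, direct expansion gives
\begin{align}
x_n(1-y_n)={}&\frac{x_n}{m_s}+\tau c(x_n-y_n)+\tau(1-\tau)(x_n-y_n)^2\notag\\
&+(c-m_n)\big((1-\tau)x_n+\tau y_n\big).
\end{align}
The last two terms are nonnegative. Summing over $n$ gives $\sum_nx_n(1-y_n)>1$, a contradiction.

It remains to see that rational points are dense in the region. Its slice $m_s=t$ is
\begin{align}
\big\{(1-1/t)\bm x:\ \bm x\in[0,1]^N,\ \textstyle\sum_nx_n=t^2/(t-1)\big\}.
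\end{align}
This slice is nonempty exactly when $N\ge4$ and $t\in[t_-,t_+]$. It varies continuously with $t$, and is a rational polytope for rational $t$. Rationals are dense in $[t_-,t_+]$, which for $N=4$ is the single point $2$.
\end{proof}

Lemma~\ref{Lregion} gives $\Phi_K(\bm m)\le f_K(m_s)$ in its region. If $m_s$ is an integer, then $\bm m$ is a convex combination of $0/1$ vectors with $m_s$ ones, and the same bound holds. With Theorem~\ref{T1} and Theorem~\ref{T2}(a), this proves Theorem~\ref{T2}(b).

\begin{lemma}\label{Lslopes}
$\{|\bm b|:\bm b\in\cB\}=\Sigma_N$.
\end{lemma}
\begin{proof}
By King's theorem \cite[Proposition~6.5]{King}, a balanced $\bm d$ of redundancy $t$ yields orthogonal projections $P_n$ of rank $d_n$ on $\mathbb C^{d_0}$ with $\sum_nP_n=tI$. By \cite{KRS}, the real numbers $t$ for which $tI$ is a sum of $N$ orthogonal projections on a nonzero Hilbert space form the closed set $\Sigma_N\cup\{0\}$. This proves one inclusion.

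For the other, Lemma~\ref{Lregion} covers $[t_-,t_+]$. The ranges of finite-dimensional projections with $\sum_nP_n=tI$ form a balanced code, because $\rho(\cX)\le\sum_n\operatorname{tr}(P_nP_\cX)=t\dim\cX$. Such projections exist for $t=0$ and $t=1$. Replacing $P_n$ by $I-P_n$ sends $t$ to $N-t$.

If $t>1$, embed $\mathbb C^{d_0}$ isometrically in $\bigoplus_n\operatorname{ran}P_n$ by $x\mapsto(P_nx/\sqrt t)_n$. Let $G$ project onto the orthogonal complement of the image, and $E_n$ onto the $n$th summand. Since $E_nGE_n=(1-1/t)E_n$, the operators $\frac t{t-1}GE_nG$ are projections with sum $\frac t{t-1}G$. This sends $t$ to $t/(t-1)$. The two operations compose to $x\mapsto1+\frac1{N-1-x}$, so they generate all remaining points of $\Sigma_N$.
\end{proof}

Every feasible point of \eqref{LP} has redundancies in $\Sigma_N$ with mean at most $m_s$. Hence $\Phi_K(\bm m)$ is at least the envelope in Theorem~\ref{T2}(c). Conversely, for $\bm b\in\cB$, the uniform mixture of its cyclic shifts uses $|\bm b|/N$ at each database. Mixing these attains the envelope at $\bar{\bm m}$. This proves Theorem~\ref{T2}(c).

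For other vectors, the following lemma solves the program. It is proved in the Appendix.

\begin{lemma}\label{Lsolve}
Let $\bm d=d_0(1;\bm m)$ be integral, with canonical splitting $\bm d^1+\dots+\bm d^r$ and redundancies $\lambda_i$. Then $\Phi_K(\bm m)=\sum_i(d_0^i/d_0)f_K(\lambda_i)$.
\end{lemma}

For example, $(4;4,1,1)=(2;2,1,1)+(2;2,0,0)$ is a canonical splitting with redundancies $2$ and $1$. Thus $\Phi_2(1,\frac14,\frac14)=\frac12\cdot\frac32+\frac12\cdot2=\frac74$.

\section{Placements that Mix the Messages}\label{joint}
\subsection{Proof of Theorem~\ref{T3}}
Conditioning on a message may now destroy saturation. Instead, we retrieve the same message many times. The repeated answers then contain many dependencies, while the message itself has entropy only one.

Fix a scheme and a layering. Retrieve $W_k$ repeatedly with independent query tuples, and let $B_n$ collect the first $M$ answers of database $n$. Put
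\begin{align}
\phi_M(i)=\sum_nH(B_n|V_i),\qquad\gamma_M(i)=\frac1K\sum_kH(B_1,\dots,B_N|V_i),
\end{align}
where the $k$th term of $\gamma_M$ refers to retrievals of $W_k$. By privacy, $\phi_M$ does not depend on $k$. The increments $s_j=\phi_{j+1}-\phi_j$ are nonincreasing in $j$ and lie in $[0,D]$. In particular, $\phi_M\ge Ms_M$.

Put $\psi_i=f_J(\lambda_i)$. This sequence is nondecreasing, is at most $J$, and satisfies $\psi_i(1-1/\lambda_i)\le1$. Lemma~\ref{Lsat}(i) gives $\Delta_i\phi_M\le\lambda_i\Delta_i\gamma_M$. Hence $\psi_i\Delta_i(\phi_M-\gamma_M)\le\Delta_i\phi_M$, and
\begin{align}\label{up}
[\psi,\phi_M-\gamma_M]\le\phi_M(0)\le MD .
\end{align}

To bound $\gamma_M$, let $T_n$ consist of $j$ further answers of database $n$, to independent queries drawn from its query law. By privacy, we can use the same $T=(T_1,\dots,T_N)$ for every $k$. We have $H(T)\le jD$. For one retrieval of $W_k$, \eqref{rel} gives
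\begin{align}
H(A^{[k]}|V_i,T,W_k)&\le\sum_nH(A_n^{[k]}|V_i,T_n)-H(W_k|V_i,T)+\epsilon\notag\\
&=s_j(i)-H(W_k|V_i,T)+\epsilon .
\end{align}
Put $y(i)=H(W|V_i)/K$. By subadditivity, $\frac1K\sum_kH(W_k|V_i,T)\ge y(i)-jD/K$. Bound the entropy of the $M$ retrievals by $H(T)+H(W_k)$ plus their individual entropies given $(V_i,T,W_k)$. This yields
\begin{align}
\gamma_M(i)\le jD+1+M\big(s_j(i)-y(i)+jD/K+\epsilon\big).
\end{align}
Combine this with $\phi_M\ge Ms_M$, \eqref{abel} and \eqref{up}:
\begin{align}\label{scale}
D\ge\sum_iw_if_J(\lambda_i)-\big([\psi,s_j]-[\psi,s_M]\big)-J\Big(\frac{jD}K+\frac{jD+1}M+\epsilon\Big).
\end{align}

The numbers $[\psi,s_j]$ are nonincreasing in $j$ and lie in $[0,JD]$. So for some $0\le\ell<R$, the choice $j=R^\ell$, $M=R^{\ell+1}$ makes the difference in \eqref{scale} at most $JD/R$. Since $M\le K$, we obtain
\begin{align}
D\ge\sum_iw_if_J(\lambda_i)-J\Big(\frac{3D+1}R+\epsilon\Big).
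\end{align}
Lemma~\ref{Llayer}, Jensen's inequality and $\epsilon,\delta\to0$ give \eqref{finite}. Let $K\to\infty$ and then $J\to\infty$. The limit statements follow from $D_K\le D_K^{\rm lin}\le\Phi_K\le\Phi_\infty$ and Section~\ref{equiv}. \qed

\subsection{Proof of Theorem~\ref{T4}}
Consider a sequence of schemes with $K\to\infty$, $\epsilon\to0$ and $D$ bounded. Let $\theta$ be uniform on $[K]$ and write $A=A^{[\theta]}$. Random indices, like queries, are included in all conditioning.

A \emph{probe} consists of a uniformly chosen message and one answer from each database, all drawn independently. Let $T$ consist of $j$ probes, where $j$ is uniform on $\{0,\dots,\lceil\sqrt K\rceil-1\}$. Then $H(T)=o(K)$. From now on, all entropies are also conditioned on $T$.

Let $C$ be any function of $W$, and let $E,E'$ be two fresh groups of $\beta$ probes, with $\beta$ fixed. The quantity $I(E;E'|C)$ is the drop in the entropy of $E$ when $j$ increases by $\beta$. Averaging over $j$ telescopes, so $I(E;E'|C)\le\beta^2(D+1)/\sqrt K$. By privacy, $Q_n^{[\theta]}$ is independent of $\theta$. We therefore have the following facts.
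\begin{enumerate}
\item[(P1)] $I(A_n;W_\theta|C)=o(1)$.
\item[(P2)] Two groups of $\beta$ answers of one database, to independent queries, have mutual information $o(1)$ given $C$.
\item[(P3)] $H(W_\theta|C)\ge H(W|C)/K\ge1-H(C)/K-o(1)$.
\end{enumerate}

\paragraph{Divergence:} Fix $n$ and put $\cS=[N]\setminus\{n\}$. By \eqref{rel} and (P1), $H(W_\theta|Z_\cS)\le I(A_n;W_\theta|Z_\cS)+\epsilon=o(1)$. By (P3),
\begin{align}\label{span}
H(W|Z_\cS)=o(K),\qquad m_s-m_n\ge1 .
\end{align}
So if $m_s-m_n<1$, no sequence with bounded cost exists.

\paragraph{The second bound in \eqref{edges}:} Put $I_n=H(A|Z_n,W_\theta)$. By (P1), $I_n\ge H(A_\ell|Z_n)-o(1)$ for every $\ell$. Summing over $\ell\ne n$ and using (P3),
\begin{align}
(N-1)I_n\ge H(A|Z_n)-o(1)\ge1-m_n+I_n-o(1).
\end{align}
Thus $I_n\ge(1-m_n)/(N-2)-o(1)$. With $D'=\sum_nH(A_n)\le D$, we have
\begin{align}
D'-1\ge H(A|W_\theta)-o(1)\ge H(A_n)+I_n-o(1).
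\end{align}
Summing over $n$ gives $(N-1)D'\ge N+(N-m_s)/(N-2)-o(1)$.

\paragraph{The first bound in \eqref{edges}:} We claim that
\begin{align}\label{claim}
I(W_\theta;A_\cS)\le(N-2)(m_s-m_n-1)+o(1).
\end{align}
Since $1-o(1)\le I(W_\theta;A_\cS)+H(A_n)$, summing over $n$ then gives $N\le D+(N-2)((N-1)m_s-N)+o(1)$. This is the required bound. To prove \eqref{claim}, we extract information that is almost determined by $Z_{\cS\setminus\{\ell\}}$ for every $\ell\in\cS$.

For each $k$, make $2\beta+1$ independent retrievals of $W_k$ and keep only the answers from $\cS$. Let $Y_k$ be the first, and let $B_k,B_k'$ be two groups of $\beta$ others. Draw $\hat Y_k$ from the conditional law of $Y_k$ given $(B_k,B_k',W_k)$, independently over $k$ given $W$. Then
\begin{align}
I(\hat Y_k;W|B_k)=I(\hat Y_k;W|B_k')=H(Y_k|B_k)-H(Y_k|B_k,B_k',W_k).
\end{align}
Let $e(\beta)$ be the average over $k$ of the entropy of $Y_k$ given $\beta$ other such retrievals. Let $e'(\beta)$ be the same quantity with $W_k$ also given. The average of the last display is $\eta=e(\beta)-e'(2\beta)$.

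The chain rule gives $\sum_\beta(e(\beta)-e'(\beta))\le1$. Also, $e'$ is nonincreasing and lies in $[0,D]$, and $\sum_{\ell/2<\beta\le\ell}1/\beta\le1$ for every $\ell$. Hence $\sum_{\beta\ge1}(e(\beta)-e'(2\beta))/\beta\le1+D$. For any fixed $\beta_0\ge2$, we can therefore choose $\beta\le\beta_0$ with $\eta\le(1+D)/\ln\beta_0$.

Let $C=Z_{\cS\setminus\{\ell\}}$. Since $B_k$, $B_k'$ and $C$ are functions of $W$,
\begin{align}
I(\hat Y_k;W|C)&\le I(\hat Y_k;W|B_k)+I(\hat Y_k;B_k|C)\notag\\
&\le I(\hat Y_k;W|B_k)+I(\hat Y_k;W|B_k')+I(B_k;B_k'|C).
\end{align}
Given $C$, only the answers of database $\ell$ in $B_k,B_k'$ are unknown. So the last term is $o(1)$ by (P2), uniformly in $k$. Put $\hat Y=(\hat Y_1,\dots,\hat Y_K)$. Conditional independence given $W$ yields
\begin{align}\label{common}
I(\hat Y;W|Z_{\cS\setminus\{\ell\}})\le2\eta K+o(K).
\end{align}
On the other hand, $H(W)=K-o(K)$, and $(\hat Y_k,W_k)$ has the same law as $(Y_k,W_k)$. Therefore
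\begin{align}\label{large}
I(\hat Y;W)\ge\sum_kI(\hat Y_k;W_k)-o(K)=K\,I(W_\theta;A_\cS)-o(K).
\end{align}
Finally, \eqref{span}, the chain rule and \eqref{common} give
\begin{align}
I(\hat Y;W)&\le H(Z_\cS)-\sum_{\ell\in\cS}H(Z_\ell|Z_{\cS\setminus\{\ell\}},\hat Y)+o(K)\notag\\
&\le\sum_{\ell\in\cS}H(Z_{\cS\setminus\{\ell\}})-(N-2)H(Z_\cS)+2N\eta K+o(K)\notag\\
&\le(N-2)(m_s-m_n-1)K+2N\eta K+o(K).
\end{align}
Compare this with \eqref{large} and let $\beta_0\to\infty$. This proves \eqref{claim}.

\paragraph{Part (a):} The region $m_n\le1$, $m_i+m_j\ge1$ is a union of two simplices. Their common face has vertices $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$, which are balanced and have asymptotic cost $2$. The other vertices are $(\frac12,\frac12,\frac12)$, the parity check code with cost $3$, and $(1,1,1)$, with cost $\frac32$. Mixing these gives $6-2m_s$ on one simplex and $3-m_s/2$ on the other. This matches \eqref{edges}. Outside the region, the cost diverges.

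\paragraph{Part (b):} The cost diverges for $m_s<\frac N{N-1}$. The two bounds in \eqref{edges} are the chords of $f_\infty$ over $[\frac N{N-1},\frac{N-1}{N-2}]$ and $[N-1,N]$. These chords are achievable by Theorem~\ref{T2}(c). Theorem~\ref{T3} covers $[t_-,t_+]$.

Any remaining $m_s$ lies between points $1+x_1$ and $1+x_2$ of $\Sigma_N$ with $1<x_2/x_1\le6/5$. For $N=4$, use consecutive values of $x=1-2/j$, $j\ge4$, or of $x=1+2/j$, $j\ge2$. For $N\ge5$, use the endpoints of the interval, for which $x_2/x_1=1+(t_+-1)^{-2}<6/5$. The chord of $f_\infty(1+x)=1+1/x$ exceeds the curve by a factor of at most $(x_1+x_2)^2/(4x_1x_2)\le121/120$. Theorem~\ref{T3} completes the proof. \qed

\section{Conclusions}
We determined the PIR capacity of heterogeneous databases over all linear separate placements, and its limit for many messages over all linear placements. If no database is larger than $1-1/m_s$, only the total storage matters. In that region the optimal cost is $f_K(m_s)$ for arbitrary separate placements, and the asymptotic capacity is $1-1/m_s$ for arbitrary placements. For three databases, the asymptotic capacity is determined for all sizes without any assumption on the placement.

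We do not know whether nonlinear placements can beat $\Phi_\infty$ in the remaining cases with $N\ge4$. For fixed $K$, the exact tradeoff also remains open for placements that mix the messages, and for nonlinear separate placements when $\Phi_K(\bm m)>f_K(m_s)$.

\appendix
\section{Proof of Lemma~\ref{Lsolve}}
Write $f=f_K$, and let $g(\bm m)$ be the claimed value. It does not depend on $d_0$, since multiples of canonical splittings are canonical. As $m_s\ge1$, the subspaces of a generic code span $\cU$. The splitting is therefore feasible in \eqref{LP}, and $\Phi_K\le g$.

For any code, with layers of dimensions $d_0^i$ and redundancies $\lambda_i$, we have
\begin{align}
P(\lambda):=\max_\cX\big(\rho(\cX)-\lambda\dim\cX\big)=\sum_id_0^i(\lambda_i-\lambda)^+ .
\end{align}
Indeed, the right side is attained by a member of the filtration. For the upper bound, supermodularity and \eqref{HN} bound $\rho(\cX\cap\cX_i)-\rho(\cX\cap\cX_{i-1})$ by $\lambda_i$ times the corresponding difference of dimensions. Define
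\begin{align}
G=d_0f(1)+f'(1)\Big(\sum_{n\ge1}d_n-d_0\Big)+\int_1^Nf''(\lambda)P(\lambda)\,d\lambda .
\end{align}
If the $\cU_n$ span $\cU$, Taylor's formula gives $G=\sum_id_0^if(\lambda_i)$.

Having a subspace $\cX$ of given dimension with $\rho(\cX)$ at least a given value is a closed condition, since Grassmannians are projective. Generic codes thus minimize $P$ pointwise. As $f''\ge0$, the minimum of $G$ over all codes of dimension vector $\bm d$ is $d_0g(\bm m)$.

Enlarging one $\cU_n$ by one dimension raises $P$ by an amount between $0$ and $1$. It therefore changes $G$ by an amount between $f'(1)$ and $f'(N)\le0$. So $g$ is nonincreasing and Lipschitz on rational vectors.

Finally, $P$ is additive over direct sums of balanced codes. Hence $g(\sum\alpha_{\bm b}\bm b)\le\sum\alpha_{\bm b}f(|\bm b|)$ for rational weights and balanced profiles with $|\bm b|\ge1$. Approximating an optimal point of \eqref{LP} by such mixtures gives $g(\bm m)\le\Phi_K(\bm m)$. \qed

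\end{document}
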